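\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}[1]{\mathbf 1[#1]}
\newcommand{\ol}{\overline}
\newcommand{\cD}{\mathcal D}\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}\newcommand{\cA}{\mathcal A}
\newcommand{\hN}{\hat N}
\newcommand{\inlaw}{\xrightarrow{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Poi}{Poi}

\title{The central limit law for the giant of a random digraph\\ with general out-degrees}
\author{Claude}
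\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give each vertex $v$ of an $n$-vertex digraph $d_v$ out-arcs with independent uniform endpoints. When all $d_v$ equal a fixed $k\ge2$, the size of the largest strongly connected component is asymptotically normal (Grusho; Cai and Devroye). We treat general sequences, which may contain zeros, have heavy tails, or have a mean tending to one or to infinity. Under two non-degeneracy hypotheses, neither of which can be dropped, we give necessary and sufficient conditions for the central limit law, with an explicit variance. For $k$-out digraphs, simple or not, the law holds if and only if $k-\log n\to-\infty$. For the binomial digraph it holds from the critical window up to the connectivity threshold. We also prove a conjecture of Pittel and Poole on the barely supercritical phase.

\medskip
\noindent\textbf{Keywords:} random digraphs; giant component; central limit theorem
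\end{abstract}

\section{Introduction}

\subsection{The model and its history}

Let $D_1,\dots,D_n$ be independent non-negative integer random variables of finite variance. Their laws may depend on $n$ and may be point masses $d_1,\dots,d_n$. In the digraph $\cD$ on $[n]$, vertex $v$ has $D_v$ out-arcs, and all endpoints are independent and uniform. Loops count as cycles.

The \emph{giant} $\cG$ is a largest strongly connected component (\textsc{scc}). The \emph{spectrum} of a vertex is the set of vertices it can reach, itself included. The \emph{one-in-core} is the set of vertices reachable from a cycle. The \emph{core} $\cO$ consists of those vertices of the one-in-core that can also reach a cycle, so the two agree if no out-degree is zero. The \emph{excess} $\exc(\cdot)$ of a vertex set is the number of arcs it induces minus its size.

For $D_v\equiv k$, $\cD$ is the graph of a random deterministic automaton. With $k\ge2$ fixed, Grusho \cite{Gr} proved that $|\cG|$ is asymptotically normal, and Carayol and Nicaud \cite{CN} obtained a local limit theorem for the spectrum of a vertex. The main theorem of Cai and Devroye \cite{CD} is a central limit law for the one-in-core, the giant and the largest spectrum, again for fixed $k$. They proposed extending their results to simple digraphs, to prescribed out-degrees and to random out-degrees.

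For i.i.d.\ out-degrees, Comets, Delarue and Schott \cite{CDS} proved a central limit theorem for the spectrum of one vertex, and Penrose \cite{Pe} proved a law of large numbers for $|\cG|$. Laws of large numbers are also known when both in- and out-degrees are prescribed \cite{CF,CP}.

For the binomial digraph $D(n,p)$ with $np=1+\varepsilon$, the first-order size of the giant was found by Karp \cite{Ka} and, for $\varepsilon\to0$ with $\varepsilon^3n\to\infty$, by \L uczak and Seierstad \cite{LS}. Pittel and Poole \cite{PP} proved that the numbers of vertices and arcs of the core and of the giant are jointly Gaussian when $\varepsilon$ tends to a positive constant, both in $D(n,p)$ and in the uniform model $D(n,m)$. They conjectured \cite[Section 1.5]{PP} that this remains true for the core whenever $\varepsilon^3n\to\infty$. The undirected analogue is due to Pittel and Wormald \cite{PW}.

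\subsection{The results and a sketch of the proof}

Let $D$ be the out-degree of a uniformly chosen vertex. Put $\mu=\E D$, $\mu_2=\E D(D-1)$ and $g(x)=\E x^D$, and assume $\mu>1$ throughout. Define $\nu,\rho\in(0,1]$ by
\[
1-\nu=e^{-\mu\nu},\qquad 1-\rho=g(1-\rho),
\]
and set
\[
q=1-\nu,\quad \tau=\mu\nu,\quad \theta=1-\mu q,\quad \kappa=q/\theta,\quad \eta=1-g'(1-\rho),\quad N=\rho n .
\]
All of these may depend on $n$. Our two hypotheses are
\begin{equation}\tag{H}
\liminf_{n\to\infty}\eta/\nu>0,\qquad \mu_2=o(n).
\end{equation}
The first holds if $\E\min(D,K)\ge1+c$ for some constants $K,c>0$. It also holds if $\mu_2=O(\P(D\ge2))$, in particular for all bounded sequences (Lemma~\ref{lem:const}).

Let $B_v\sim\Bin(D_v,\rho)$ and $A_v\sim\Poi(\tau)$, $v\in[n]$, be independent. Put $\beta_v=\one{B_v\ge1}$ and $\alpha_v=\one{A_v\ge1}$, and write $\ol\xi=\xi-\E\xi$. Define
\[
W_v=\ol{B_v\alpha_v}-\beta_v\ol{A_v},\qquad
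Y_v=\frac\nu\eta\,\ol{\beta_v}+\beta_v\ol{\alpha_v}+\kappa W_v,\qquad
Y_v'=\frac{\tau-\nu}\eta\,\ol{\beta_v}+\beta_v\ol{(A_v-\alpha_v)}+\frac\nu\theta W_v .
\]
With $V=\mu-\mu^2+\rho\mu_2\ge0$, we have (Lemma~\ref{lem:const})
\begin{equation}\label{eq:sigma}
\sigma^2:=\sum_v\Var Y_v=\nu^2\sum_v\Var\Big(\frac{\beta_v}\eta+\kappa B_v\Big)+N\nu\kappa(1+\kappa qV).
\end{equation}
For deterministic out-degrees, with $r=1-\rho$, this reads
\[
\frac{\sigma^2}{n}=\nu^2\Big[\frac{r-g(r^2)}{\eta^2}+\frac{2\kappa\rho r(1-\eta)}{\eta}+\kappa^2\mu\rho r\Big]+\rho\nu\kappa(1+\kappa qV).
\]
Below, $\mathcal Z$ is a standard normal variable.

\begin{theorem}[Central limit law]\label{thm:clt}
Let the out-degrees $d_1,\dots,d_n$ be deterministic and satisfy \textup{(H)}. Then $(|\cG|-\nu\rho n)/\sigma\inlaw\mathcal Z$ if and only if
\begin{enumerate}
\item[(i)] $\sigma\to\infty$;
\item[(ii)] $\sigma=o(\nu\rho n)$;
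\item[(iii)] for every $\delta>0$, $\displaystyle\ \nu q\sum_{v:\,\kappa\rho d_v>\delta\sigma}(\kappa\rho d_v)^2=o(\sigma^2)$.
\end{enumerate}
The same is true with $\cO$ in place of $\cG$.
\end{theorem}

Informally, (i) keeps $\cD$ away from strong connectivity, (ii) keeps it above the critical window, and (iii) prevents a few vertices from driving the fluctuations. If $\mu$ is bounded, the hypothesis $\mu_2=o(n)$ can be omitted, because it follows from (ii), which is always necessary. In general, Section~\ref{sec:ext} shows that the theorem is false if either half of (H) is removed.

Theorem~\ref{thm:clt} comes from an approximation by independent summands, which allows random out-degrees and does not need (iii).

\begin{theorem}[Linear approximation]\label{thm:lin}
Assume \textup{(H)}, \textup{(i)} and \textup{(ii)}. On a suitable probability space, both $|\cG|$ and $|\cO|$ equal
\[
\nu\rho n+\sum_vY_v+o_p(\sigma).
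\]
If $\mu$ is bounded, then on the same space both $\exc(\cG)$ and $\exc(\cO)$ equal $(\mu-1)\nu\rho n+\sum_vY'_v+o_p(\nu\sigma)$.
\end{theorem}

In particular, $|\cG|$ is asymptotically normal for i.i.d.\ out-degrees with any fixed law of finite variance and mean above one. The next corollary contains \cite[Theorem 1]{CD} and answers the question there about simple digraphs.

\begin{corollary}[$k$-out digraphs]\label{cor:k}
Let $D_v\equiv k$ with $2\le k=k(n)<n$, so that $\sigma^2=n\nu q/\theta$. Let $\xi$ be the size of the one-in-core, of the giant, or of the largest spectrum. Then $(\xi-\nu n)/\sigma\inlaw\mathcal Z$ if and only if $k-\log n\to-\infty$. The same holds for the uniform simple $k$-out digraph.
\end{corollary}

\begin{corollary}[Binomial digraphs]\label{cor:p}
Let $\xi$ be the size of the giant or of the core of $D(n,p)$, and let $\chi$ be its excess. Define $\nu,q,\theta$ from $\mu=-n\log(1-p)>1$.
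\begin{enumerate}
\item[(a)] With $\sigma^2=n\nu^2q\,[\nu(1+3\mu q)+\theta(1+\mu q^2)]/\theta^2$, we have $(\xi-\nu^2n)/\sigma\inlaw\mathcal Z$ if and only if $(\mu-1)^3n\to\infty$ and $\mu-\log n\to-\infty$.
\item[(b)] If $\varepsilon=\mu-1\to0$ and $\varepsilon^3n\to\infty$, then
\[
\Big(\frac{\xi-\nu^2n}{\sqrt{\varepsilon n}},\ \frac{\chi-\varepsilon\nu^2n}{\sqrt{\varepsilon^3n}}\Big)\inlaw\mathcal N\Big(0,\begin{pmatrix}40&60\\60&92\end{pmatrix}\Big).
\]
The same holds in $D(n,m)$ with $\mu=m/n$.
\end{enumerate}
\end{corollary}

\begin{remark}
Part (b) proves the conjecture of Pittel and Poole. The entries $40$ and $60$ agree with their expansion as $\mu\downarrow1$. For the last entry the arXiv version of \cite{PP} has $272/3$, whereas the computation in Section~\ref{sec:bin} gives $92$.
\end{remark}

As in \cite{CD,PP}, we study the core first. We find it in two rounds. Deleting the vertices that cannot reach a cycle leaves a digraph of the same kind with positive out-degrees, and the one-in-core of that digraph is $\cO$. Each round is described exactly by the last zero of a sum of independent processes, which we linearize in Section~\ref{sec:core}. Representations of this type go back to Sellke \cite{Se} and Scalia-Tomba \cite{ST} for epidemics and to Janson and Luczak \cite{JL} for cores. The coupon-collector description of a spectrum is used in \cite{CDS}.

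Section~\ref{sec:out} passes from the core to the giant. The main point is that the spectrum of any vertex on a cycle is also described by a zero of the second process, and all large zeros are close together. Section~\ref{sec:clt} proves Theorem~\ref{thm:clt}, Sections~\ref{sec:k} and~\ref{sec:bin} prove the corollaries, and Section~\ref{sec:ext} gives examples. Elementary facts about the constants are in the appendix.

\section{The size of the core}\label{sec:core}

In Sections~\ref{sec:core} and~\ref{sec:out} we assume (H), (i) and (ii). We write $x\lesssim y$ for $x=O(y)$, and $x\asymp y$ if also $y\lesssim x$. ``Whp'' means with probability tending to one. We often use $\theta\asymp\nu\asymp\min(\tau,1)$, $\kappa\asymp q/\nu$ and $q\mu^2\lesssim1$, all from Lemma~\ref{lem:const}.

\subsection{Two preliminary estimates}

Let $\Gamma=\rho\mu_2=V+\mu(\mu-1)$, $s_\beta^2=\sum_v\Var\beta_v$ and $s_B^2=\sum_v\Var B_v$. Since $\beta_v$ and $B_v$ are positively correlated and $q^2\mu(\mu-1)\lesssim\nu$, formula \eqref{eq:sigma} gives
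\begin{equation}\label{eq:low}
\sigma^2\gtrsim Nq+Nq^3\Gamma/\nu+\nu^2s_\beta^2/\eta^2+q^2s_B^2 .
\end{equation}

\begin{lemma}\label{lem:scale}
We have $\nu\sigma\to\infty$, $\nu^2N\to\infty$, $\Gamma=o(\nu^3N)$, $s_B=o(\nu N)$, $\mu=o(\nu^2N)$ and $\mu^2=o(N)$.
\end{lemma}

\begin{proof}
The last two claims follow from the others, because $\mu\lesssim\Gamma/\nu$ and $\mu^2\lesssim1+\Gamma$. If $q\ge1/2$, the first four follow from \eqref{eq:low} and (ii). If $q<1/2$, then $\nu\asymp1$, and $N\to\infty$ by (i) and (ii). Also $\Gamma=\rho\mu_2=o(N)$ by (H), and $s_B^2\le N(\Gamma+\mu)=o(N^2)$.
\end{proof}

We also need a standard maximal inequality.

\begin{lemma}\label{lem:max}
Let $f_v$ be independent, non-negative, non-decreasing, right-continuous random functions on $[x_0,x_1]$. Then $\E\sup_x\big(\sum_v\ol{f_v(x)}\big)^2\le C\sum_v\E f_v(x_1)^2$ for an absolute constant $C$.
\end{lemma}

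\begin{proof}
By symmetrization it suffices to treat $\sum_v\epsilon_vf_v(x)$ with deterministic $f_v$ and independent random signs $\epsilon_v$. Put $u(x)=\sum_vf_v(x)^2$. Monotonicity gives $\sum_v(f_v(x)-f_v(y))^2\le|u(x)-u(y)|$. So the process is sub-Gaussian for the metric $|u(x)-u(y)|^{1/2}$, whose entropy integral is $O(u(x_1)^{1/2})$. Dudley's bound \cite[Section 2.2]{VW} finishes the proof.
\end{proof}

\subsection{The vertices that reach a cycle}

Let $\cI$ be the set of vertices that can reach a cycle. Let $H=\cD[\cI]$ and $\hN=|\cI|$, and let $b_v$ be the number of arcs from $v$ into $\cI$. Then $\cI=\{v:b_v\ge1\}$, and $\cO$ is the one-in-core of $H$.

Give the arcs independent uniform labels in $[0,1]$. Let $B_v(x)$ count the arcs of $v$ with label at most $x$, so that we may take $B_v=B_v(\rho)$. Let $R(x)=\sum_v\one{B_v(x)\ge1}$, and let $\hat\rho$ be the largest $x\in[0,1]$ with $R(x)\ge nx$. By monotonicity, $R(\hat\rho)=n\hat\rho$.

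\begin{lemma}\label{lem:out}
The digraph $H$ can be generated by setting $b_v=B_v(\hat\rho)$ for all $v$, and then choosing the endpoints of these arcs uniformly in $\cI$, independently of each other and of the labels. In particular $\hN=n\hat\rho$.
\end{lemma}

\begin{proof}
Fix the out-degrees. An arc with label in $((j-1)/n,j/n]$ has \emph{rank} $j$. For $j=n,n-1,\dots$, let $\pi(j)$ be the smallest vertex not yet chosen that has no arc of rank at most $j$. The $n-j$ vertices already chosen have no such arc either. So the choice first becomes impossible at $j=n\hat\rho$. At that point, complete $\pi$ to a permutation by listing the remaining vertices in order. Send each arc of rank $j$ to $\pi(j)$.

Since $\pi(j)$ is determined by the ranks above $j$, the ranks can be recovered from the endpoints, from the top down. Thus ranks and endpoints are in bijection, and we have generated $\cD$.

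Each chosen vertex points only to vertices chosen earlier. Each remaining vertex points to some remaining vertex. So the remaining vertices form $\cI$, and $b_v=B_v(\hat\rho)$. Given $\hat\rho$ and the ranks above $n\hat\rho$, the other ranks are independent and uniform in $[n\hat\rho]$, which gives the stated law of $H$.
\end{proof}

Put $\Delta=\sum_vb_v-\mu\hN$.

\begin{lemma}\label{lem:first}
We have:
\begin{enumerate}
\item[(a)] $\hN-N=\eta^{-1}\sum_v\ol{\beta_v}+o_p(\sigma/\nu)=o_p(N)$;
\item[(b)] $\Delta=\sum_v\ol{B_v}+o_p(\sigma/q)$ and $\Delta=o_p(\nu N)$;
\item[(c)] $\sum_vb_v(b_v-1)=O_p(N\Gamma)$, and whp at least $\eta N/8$ vertices have $b_v\ge2$;
\item[(d)] $\sum_v|\one{b_v\ge1}-\beta_v|=o_p(N)$ and $\sum_v\big((b_v-1)_+-(B_v-1)_+\big)^2=o_p(N\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a=\sigma/\nu$ and $h=a/n$. Then $h=o(\rho)$, $s_\beta\lesssim\eta a$, and $\eta^2a\gtrsim\nu\sigma\to\infty$. The function $\varphi(x)=\E R(x)/n=1-g(1-x)$ is concave, with $\varphi(\rho)=\rho$ and $\varphi'(\rho)=1-\eta$.

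Let $B(x)$ denote $B_v(x)$ for a uniform $v$. We have $\P(B(\rho)\ge2)=\eta\rho$. Thinning gives $\P(B(x)\ge2)\ge(x/y)^2\,\P(B(y)\ge2)$ for $x\le y$. Hence
\[
x^2|\varphi''(x)|=2\P(B(x)=2)\le2\eta\rho\max(1,x^2/\rho^2),
\]
and so $|\varphi''|\le8\eta/\rho$ on $[\rho/2,1)$.

Fix $K\ge1$, and let $\rho_-=\rho-Kh$ and $\rho_+=\min(\rho+Kh,1)$. On $[\rho_-,\rho_+]$ we have $\varphi'=1-\eta+o(\eta)$. By Lemma~\ref{lem:max}, $\ol{R(x)}$ varies there by $O_p(\sqrt a)=o_p(\eta a)$. So, uniformly on this interval,
\begin{equation}\label{eq:R}
R(x)-nx=\sum_v\ol{\beta_v}-n\eta(x-\rho)+o_p(\eta a).
\end{equation}
Taking $x=\rho_-$ shows that $\P(\hat\rho<\rho_-)\lesssim K^{-2}+o(1)$. For $y=2^jKh$ and $x\in[\rho+y,\rho+2y]$, concavity gives $R(x)-nx\le\ol{R(x)}-n\eta y$. By Lemma~\ref{lem:max},
\[
\P(\hat\rho>\rho_+)\lesssim\sum_{j\ge0}\frac{s_\beta^2+2^jKa}{(2^jK\eta a)^2}\lesssim K^{-2}+o(1).
\]
As $K$ is arbitrary, we may assume that $\hat\rho\in[\rho_-,\rho_+]$. Then (a) is \eqref{eq:R} at $x=\hat\rho$.

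For (b), note that $\Delta=\sum_v\ol{B_v(x)}\,\big|_{x=\hat\rho}$. Condition on the out-degrees and apply Lemma~\ref{lem:max} to the individual arcs. On $[\rho_-,\rho_+]$, the sum $\sum_v\ol{B_v(x)}$ varies by
\[
O_p(\sqrt{\mu a})+O\Big(h\Big|\sum_v\ol{D_v}\Big|\Big)=O_p(\sqrt{\mu a})+o_p(s_B),
\]
since $s_B^2\ge\rho^2\sum_v\Var D_v$. Now $\mu aq^2/\sigma^2=\mu q^2/(\nu\sigma)\to0$ and $s_B\lesssim\sigma/q$. By Lemma~\ref{lem:scale}, both $\sqrt{\mu a}$ and $s_B$ are $o(\nu N)$. This proves (b).

For (c), use $\E\sum_vB_v(x)(B_v(x)-1)=n\mu_2x^2$ at $x=\rho_+$. Also, the number of $v$ with $B_v(\rho/2)\ge2$ is a sum of independent indicators with mean at least $\eta N/4\to\infty$.

The first sum in (d) is at most $R(\rho_+)-R(\rho_-)$, whose mean is $o(N)$. For integers $i\ge j\ge0$ we have $((i-1)_+-(j-1)_+)^2\le i(i-1)-j(j-1)$. So the second sum is bounded by a variable of mean $n\mu_2(\rho_+^2-\rho_-^2)=o(N\Gamma)$.
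\end{proof}

\subsection{The linear approximation of the core}

\begin{lemma}\label{lem:in}
Consider our model on a finite vertex set with deterministic out-degrees $b_v\ge0$. Let $u_1,u_2,\dots$ be independent uniform vertices and $U_j=\{u_1,\dots,u_j\}$. Let $j^*$ be the largest $j\ge0$ with $\sum_{v\in U_j}b_v\ge j$. The digraph can be generated so that its one-in-core is $U_{j^*}$ and induces exactly $j^*$ arcs, whose endpoints are $u_1,\dots,u_{j^*}$.
\end{lemma}

\begin{proof}
Let $M=\sum_vb_v$ and order the arcs. For $j=M,M-1,\dots$, give the endpoint $u_j$ to the first unused arc that starts outside $U_j$. When there is no such arc, stop and give $u_1,\dots,u_j$ to the unused arcs in order. At step $j$ all arcs starting in $U_j$ are still unused. So we stop at $j^*$, and $\sum_{v\in U_{j^*}}b_v=j^*$.

The arc chosen at step $j$ depends only on the multiset $\{u_1,\dots,u_M\}$ and on $u_{j+1},\dots,u_M$. So the sequence can be recovered from the endpoints, which are therefore independent and uniform.

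Every vertex of $U_{j^*}$ receives an arc from $U_{j^*}$, so it is reachable from a cycle. Let $f(v)=\inf\{i:u_i=v\}$. An arc into a vertex $v\notin U_{j^*}$ is assigned at a step $i\ge f(v)$, and it starts at a vertex with $f>i$. So $f$ increases strictly along backward walks from $v$, and no cycle reaches $v$.
\end{proof}

Take independent rate-one Poisson processes $A_v(t)$, independent of the labels, and put $A_v=A_v(\tau)$. The successive points of $(A_v(\cdot))_{v\in\cI}$ supply the sequence $u_1,u_2,\dots$. With sums over $v\in\cI$, define
\[
U(t)=\sum\one{A_v(t)\ge1},\qquad J(t)=\sum(b_v-1)\one{A_v(t)\ge1},\qquad Q(t)=\sum(A_v(t)-1)_+ ,
\]
and let $X=J-Q$. By Lemma~\ref{lem:in}, we may assume that
\begin{equation}\label{eq:rep}
(|\cO|,\exc(\cO))=(U(t^*),Q(t^*)),
\end{equation}
where $t^*$ is any time in the last interval on which $X=0$.

\begin{lemma}\label{lem:zero}
There is a sequence $\delta_n\to0$ with the following properties. Whp every zero of $X$ lies in $[0,\delta_n\nu]$ or in the window $[\tau-\delta_n\nu,\tau+\delta_n\nu]$, and the window contains a zero. Uniformly over the zeros $t$ in the window,
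\[
U(t)=\nu N+\sum_vY_v+o_p(\sigma).
\]
If $\mu$ is bounded, then also $Q(t)=(\tau-\nu)N+\sum_vY_v'+o_p(\nu\sigma)$.
\end{lemma}

\begin{proof}
Means and variances are taken conditionally on the labels. The mean of $X(t)$ is $\hN\psi(t)+\Delta(1-e^{-t})$, where $\psi(t)=\mu(1-e^{-t})-t$.

\emph{Locating the zeros.} Whp $\sum_{v\in\cI}A_v(2\mu)>\sum_vb_v$, and then there is no zero after time $2\mu$. Apply Lemma~\ref{lem:max} to $J$ and $Q$. The supremum of the centered process $X$ over $[0,y]$ has second moment
\[
\lesssim\min(y,1)\sum_vb_v(b_v-1)+\hN y^2 .
\]
Divide by $N^2\min(y,1)^4$, and sum over $y=2\mu$ and all $y=2^j\nu\le1$ with $j\ge0$. The total is
\[
O_p\Big(\frac{\Gamma}{\nu^3N}+\frac1{\nu^2N}+\frac{\mu^2}N\Big)=o_p(1).
\]
Let $\omega(t)=\min(\max(t,\nu),1)$. Since $\Delta=o_p(\nu N)$, we obtain
\[
X(t)=\hN\psi(t)+o_p(N)\,\omega(t)^2\qquad\text{uniformly on }[0,2\mu].
\]
Fix $\delta\in(0,1/2)$. By Lemma~\ref{lem:const}(d), whp $X$ is positive on $[\delta\nu,\tau-\delta\nu]$ and negative from $\tau+\delta\nu$ on. Its downward jumps have size one, so it vanishes in between. Letting $\delta=\delta_n\to0$ slowly gives the first assertion.

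\emph{Inside the window.} The increments over the window of the $v$-th summands of $U$, $J$ and $Q$ have second moments $O(\delta_nq\nu)$, $O(\delta_nq\nu b_v(b_v-1))$ and $O(\delta_n\nu^2)$. By Lemma~\ref{lem:max}, the three centered processes vary in the window by $o_p(\sqrt{Nq})$, $o_p(\sqrt{q\nu N\Gamma})$ and $o_p(\nu\sqrt N)$. By \eqref{eq:low}, the first amount is $o_p(\sigma)$ and the other two are $o_p(\sigma/\kappa)$.

In the window, the derivatives of the means of $U$, $Q$ and $X$ are $Nq$, $N\nu$ and $-N\theta$, up to factors $1+o_p(1)$. For $X$ this holds because
\[
(\mu\hN+\Delta)e^{-t}-\hN=\hN\big(\mu q-1+o_p(\nu)\big)\qquad\text{and}\qquad\theta\asymp\nu .
\]

\emph{At time $\tau$.} With sums over $v\in\cI$,
\begin{gather*}
U(\tau)=\nu\hN+\sum\ol{\alpha_v},\qquad Q(\tau)=(\tau-\nu)\hN+\sum\ol{(A_v-\alpha_v)},\\
X(\tau)=\nu\Delta+\sum(b_v-1)\ol{\alpha_v}-\sum\ol{(A_v-\alpha_v)} .
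\end{gather*}
In these three kinds of sums, replace $\one{v\in\cI}$ by $\beta_v$ and $(b_v-1)_+$ by $(B_v-1)_+$. We have $\Var\alpha_v=\nu q$ and $\Var(A_v-\alpha_v)\le\min(\tau,\tau^2)\lesssim\nu\tau$. By Lemma~\ref{lem:first}(d), the errors are $o_p(\sqrt{N\nu q})$, $o_p(\sqrt{N\nu\tau})$ and $o_p(\sqrt{N\Gamma\nu q})$. Again the first is $o_p(\sigma)$ and the others are $o_p(\sigma/\kappa)$. Since
\begin{equation}\label{eq:W}
W_v=\nu\ol{B_v}+(B_v-1)_+\ol{\alpha_v}-\beta_v\ol{(A_v-\alpha_v)},
\end{equation}
Lemma~\ref{lem:first}(b) gives $X(\tau)=\sum_vW_v+o_p(\sigma/\kappa)$. The same variance bounds show that $\sum_vW_v=O_p(\sigma/\kappa)$.

It follows that every zero $t$ in the window satisfies
\[
N(t-\tau)=\theta^{-1}\sum_vW_v+o_p(\sigma/q).
\]
Hence $U(t)=\nu\hN+\sum_v\beta_v\ol{\alpha_v}+\kappa\sum_vW_v+o_p(\sigma)$. If $\mu$ is bounded, then $q\asymp1$, $\tau-\nu\asymp\nu^2$ and $\sqrt N\lesssim\sigma$. In that case
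\[
Q(t)=(\tau-\nu)\hN+\sum_v\beta_v\ol{(A_v-\alpha_v)}+\frac\nu\theta\sum_vW_v+o_p(\nu\sigma).
\]
Substituting Lemma~\ref{lem:first}(a) completes the proof.
\end{proof}

Together with \eqref{eq:rep}, this proves Theorem~\ref{thm:lin} for $\cO$. For bounded $\mu$, the variance bounds above also give $\sum_vY_v'=O_p(\nu\sigma)$.

\section{The structure of the core outside the giant}\label{sec:out}

In this section $\cS_w$ is the spectrum of $w$ in $H$. A set is \emph{closed} if no arc of $H$ leaves it.

\subsection{Small spectra}

Let $z=\eta N/256$, and let $\cT=\{w\in\cI:|\cS_w|\le z\}$. Both $\cT$ and $\cO$ are closed. Write $\deg^-(w)$ for the in-degree of $w$ in $H[\cO]$.

\begin{lemma}\label{lem:small}
We have $|\cO\cap\cT|=O_p(1/\nu)$. If $\mu$ is bounded, then $\sum_{w\in\cO\cap\cT}(\deg^-(w)-1)=O_p(1)$.
\end{lemma}

\begin{proof}
Condition on labels for which $N/2\le\hN\le2N$ and at least $\eta N/8$ vertices are \emph{branching}, meaning that $b_v\ge2$. This holds whp.

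Explore $\cS_w$ by exposing one arc per step. A step is a \emph{collision} if it hits a known vertex. Let $\ell_j$ be the number of collisions minus the number of new branching vertices in the first $j$ steps. Put $Z_0=1$. Put $Z_j=2^{\ell_j}$ if step $j$ takes place and at most $z$ vertices are known before it, and $Z_j=0$ otherwise.

A step of the first kind is a collision with probability at most $\eta/128$. It finds a new branching vertex with probability at least $\eta/32$. Thus $Z_j/\gamma^j$ is a supermartingale, where $\gamma=1-\eta/128$.

If $w\in\cT$ and the exploration ends at step $j$, then that step is a collision and $\ell_j\ge1$. So $Z_{j-1}\ge1$ and $Z_j\ge2$. At most $j$ vertices are known before step $j$, so
\[
\P(w\in\cT)\le\sum_{j\ge1}\gamma^{j-1}j/\hN\lesssim1/(\nu^2N).
\]
If step $j$ takes place, then given the first $j$ steps, the event $w\in\cT$ has probability at most $Z_j/2$, by the maximal inequality. A step hits $w$ with probability $1/\hN$, and this at most doubles $Z$. Let $\xi_w$ count the arcs from $\cS_w$ to $w$. Then
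\[
\E[\xi_w;w\in\cT]\le\sum_j\frac{\gamma^{j-1}}{\hN}\lesssim\frac1{\nu N},\qquad
\E\Big[\binom{\xi_w}2;w\in\cT\Big]\le\sum_{i<j}\frac{2\gamma^{j-2}}{\hN^2}\lesssim\frac1{(\nu N)^2}.
\]

Let $\zeta_w$ count the arcs from $\cO\setminus\cS_w$ to $w$. Let $\mathcal E$ be the event that $\cO$ induces at most $2\tau\hN$ arcs. It holds whp, by Lemmas~\ref{lem:in} and~\ref{lem:zero}.

Condition on the arcs starting in $\cS_w$ and delete them. The other endpoints remain independent and uniform. The one-in-core of the resulting digraph lies in $\cO$. It contains $\cO\setminus\cS_w$, because $\cS_w$ is closed. By Lemma~\ref{lem:in}, $\zeta_w\mathbf 1[\mathcal E]$ is therefore conditionally dominated by a $\Bin(\lfloor2\tau\hN\rfloor,1/\hN)$ variable.

For $w\in\cO$ we have $\deg^-(w)=\xi_w+\zeta_w\ge1$. Summing over $w$ gives
\[
\E[|\cO\cap\cT|;\mathcal E]\lesssim1/\nu+\min(\tau,1)/\nu^2\lesssim1/\nu .
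\]
Finally, $\deg^-(w)-1\le\binom{\xi_w}2+\xi_w\zeta_w+\binom{\zeta_w}2$. So on $\mathcal E$ the second sum in the lemma has mean $O(1/(\nu^2N)+\tau/\nu+\tau^2/\nu^2)$, which is bounded when $\mu=\tau/\nu$ is.
\end{proof}

\subsection{Large spectra}

The next lemma compares all spectra of vertices on cycles with the single process $X$.

\begin{lemma}\label{lem:count}
For every $\cA\subseteq\mathbb Z^2$, with $\max\emptyset=0$,
\[
\E\,\#\{w\text{ on a cycle}:(|\cS_w|,\exc(\cS_w))\in\cA\}\le\E\max\{U(t):X(t)=0,\ (U(t),Q(t))\in\cA\}.
\]
\end{lemma}

\begin{proof}
Condition on the labels and fix $w\in\cI$. Explore from $w$, taking the successive Poisson points as endpoints. At time $t$ the number of unexposed arcs is $X(t)+b_w\one{A_w(t)=0}$. Let $t_w$ be the first time that this vanishes.

In this realization, $w$ is on a cycle exactly when $A_w(t_w)\ge1$. In that case $X(t_w)=0$ and $(|\cS_w|,\exc(\cS_w))=(U(t_w),Q(t_w))$. So the left side equals the expected number of $w$ such that $A_w(t_w)\ge1$ and $(U(t_w),Q(t_w))\in\cA$, where the same Poisson processes are used for every $w$.

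The sets $\{v\in\cI:A_v(t)\ge1\}$ increase with $t$. So all these $w$ belong to the set that attains the maximum on the right side.
\end{proof}

We use the following simple fact twice.
\begin{quote}
$(*)$ Suppose that $\xi_n\le\zeta_n$, that $\zeta_n$ is tight, and that $\P(\xi_n\le y)\le\P(\zeta_n\le y+\delta)+\delta+o(1)$ for all $y$ and all $\delta>0$. Then $\zeta_n-\xi_n\to0$ in probability.
\end{quote}
Indeed, the pair is tight. Any subsequential limit has $\xi\le\zeta$ with equal marginal laws, so $\xi=\zeta$.

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
We have $|\cO|=(1+o_p(1))\nu N$ and $1/\nu=o(\sigma)$. So whp $\cO\setminus\cT$ is non-empty. Let $\cS\subseteq\cO$ be a smallest spectrum of a vertex of $\cO\setminus\cT$, and put $\cK=\cS\setminus\cT$.

By minimality, every $w\in\cK$ has $\cS_w=\cS$, so $\cK$ is an \textsc{scc}. By Lemma~\ref{lem:small}, $|\cK|=|\cS|-O_p(1/\nu)$. Since $|\cS|>z\gtrsim\nu N$, whp $|\cK|\ge z/2\ge2$, and then all vertices of $\cK$ are on cycles.

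We have $U(\delta_n\nu)=o_p(\nu N)$. So by Lemma~\ref{lem:zero}, whp every zero with $U(t)>z$ is in the window. These zeros satisfy $U(t)=U(t^*)+o_p(\sigma)$ uniformly.

Fix $\delta>0$. Apply Lemma~\ref{lem:count} with $\cA=\{(u,e):z<u\le(1-\delta)\nu N\}$. The right side is $o(\nu N)$, while the count on the left is at least $|\cK|$ if $|\cS|\le(1-\delta)\nu N$. So this event has probability $o(1)$. Hence $|\cS|$ and $|\cK|$ are both $(1+o_p(1))\nu N$.

Next take $\cA=\{(u,e):z<u\le(1+\delta)\nu N,\ u\le y\}$. Lemma~\ref{lem:count} and \eqref{eq:rep} give, uniformly in $y$,
\[
(1-\delta)\,\P(|\cS|\le y)\le(1+\delta)\,\P(|\cO|\le y+\delta\sigma)+o(1).
\]
By $(*)$, $|\cO|-|\cS|=o_p(\sigma)$, and so $|\cO\setminus\cK|=o_p(\sigma)$. Every \textsc{scc} of $\cD$ with at least two vertices lies in $\cO$. Thus whp $\cG=\cK$, which proves the claim about $|\cG|$.

Now let $\mu$ be bounded. Replace the constraint $u\le y$ by $e\le y$, and note that $\exc(\cS)=\sum_{v\in\cS}(b_v-1)\le\exc(\cO)$. The same argument gives $\exc(\cO)-\exc(\cS)=o_p(\nu\sigma)$.

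No arc goes from $\cT$ to $\cK$. Counting arcs by their endpoints therefore gives
\[
0\le\exc(\cS)-\exc(\cK)\le\sum_{w\in\cO\cap\cT}(\deg^-(w)-1)=O_p(1).
\]
This is $o_p(\nu\sigma)$ by Lemma~\ref{lem:scale}.
\end{proof}

\section{The central limit law}\label{sec:clt}

Call an array $(\xi_v)$ \emph{Lindeberg} if $\sum_v\E[\xi_v^2;|\xi_v|>\delta\sigma]=o(\sigma^2)$ for every $\delta>0$. Sums of Lindeberg arrays are Lindeberg. An array with $\sum_v\E\xi_v^4=o(\sigma^4)$ is Lindeberg.

\begin{lemma}\label{lem:lind}
Assume \textup{(H)}, \textup{(i)} and \textup{(ii)}. If the out-degrees are deterministic, then $(Y_v-\kappa B_v\ol{\alpha_v})$ is Lindeberg, and $(Y_v)$ is Lindeberg if and only if \textup{(iii)} holds. If they are i.i.d.\ Poisson, then $(Y_v)$ is Lindeberg.
\end{lemma}

\begin{proof}
We have
\[
Y_v-\kappa B_v\ol{\alpha_v}=\Big[\frac\nu\eta\ol{\beta_v}+(1-\kappa)\beta_v\ol{\alpha_v}\Big]-\kappa\beta_v\ol{(A_v-\alpha_v)}+\kappa\nu\ol{B_v}.
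\]
The bracket is bounded by $O(1/\nu)=o(\sigma)$. The fourth moments of the second term sum to $O(\kappa^4N\tau^2)=O(\sigma^2/\nu^2)=o(\sigma^4)$. For binomial or Poisson $B_v$ we have $\E\ol{B_v}^{\,4}\lesssim\E B_v^2$. So the fourth moments of the third term sum to $O(q^4N(\Gamma+\mu))=O(\sigma^2)$. Hence the left side is Lindeberg.

Since $|\ol{\alpha_v}|\le1$ and $\E[\ol{\alpha_v}^{\,2};|\ol{\alpha_v}|\ge1/2]\ge\nu q/2$, it follows that $(Y_v)$ is Lindeberg if and only if
\begin{equation}\label{eq:L}
\kappa^2\nu q\sum_v\E[B_v^2;B_v>\ell]=o(\sigma^2)\qquad\text{for all }\delta>0,\text{ where }\ell=\delta\sigma/\kappa\to\infty .
\end{equation}
If $\rho d_v\le\ell/4$, then uniformly in $v$,
\[
\E[B_v^2;B_v>\ell]\le2\,\E[B_v(B_v-1)]\;\P(\Bin(d_v-2,\rho)>\ell-2)=o(1)\,\E[B_v(B_v-1)].
\]
These vertices contribute $o(\kappa^2\nu qN\Gamma)=o(\sigma^2)$ to \eqref{eq:L}. For large $n$, we have $\E B_v^2\le2(\rho d_v)^2$ if $\rho d_v>\ell/4$, and $\E[B_v^2;B_v>\ell]\ge(\rho d_v)^2/8$ if $\rho d_v>2\ell$. So \eqref{eq:L} is equivalent to (iii).

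In the Poisson case $B_v\sim\Poi(\tau)$, and $\tau=o(\ell)$ because $\kappa\tau\lesssim1$. The displayed estimate then applies to every $v$, with $\Poi(\tau)$ in place of the binomial variable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Sufficiency follows from Theorem~\ref{thm:lin}, Lemma~\ref{lem:lind} and Lindeberg's theorem.

Conversely, suppose that the central limit law holds. Since the variable is an integer, (i) holds. Since it is non-negative, (ii) holds. (These two deductions do not use (H).) By Theorem~\ref{thm:lin}, $\sum_vY_v/\sigma\inlaw\mathcal Z$. If $\max_v\Var Y_v=o(\sigma^2)$, then $(Y_v)$ is Lindeberg by Feller's converse to Lindeberg's theorem \cite[XV.6]{Fe}, and (iii) follows.

Otherwise, along a subsequence there are vertices $v=v(n)$ with $\Var Y_v\ge\delta\sigma^2$. Each member of a Lindeberg array is $o(\sigma)$ in $L^2$. Hence $\kappa^2\nu q\,\E B_v^2\ge\delta\sigma^2/2$ for large $n$. As $\kappa=o(\sigma)$, this forces $\rho d_v\to\infty$. Therefore $Y_v-\kappa\rho d_v\ol{\alpha_v}$ is $o(\sigma)$ in $L^2$.

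Along a further subsequence, $Y_v/\sigma$ and $\sum_{w\ne v}Y_w/\sigma$ converge in law to independent variables $\xi$ and $\zeta$. Here $\xi$ takes at most two values, $\E\zeta^2\le1-\delta$, and $\xi+\zeta$ is standard normal. By Cram\'er's theorem \cite[XV.8]{Fe}, independent summands of a normal variable are normal or constant. So $\xi$ is constant and $\Var\zeta=1$, a contradiction.
\end{proof}

\section{The $k$-out model and its simple version}\label{sec:k}

\begin{proof}[Proof of Corollary~\ref{cor:k}]
Here $\rho=\eta=1$, $V=0$ and $\sigma^2\asymp nq\asymp ne^{-k}$. So (i) says that $k-\log n\to-\infty$, and this is necessary because $\xi$ is an integer. Assume it. Then (H) and (ii) hold, and so does (iii), since $\kappa k=O(1)$. This settles $\cG$ and $\cO$, and Theorem~\ref{thm:lin} gives $|\cO\setminus\cG|=o_p(\sigma)$.

Let $\Lambda=\max_v|\cS_v\setminus\cO|$. Whp $s=n-|\cO|\le1.05\,qn$, and then $ks/n\le0.43$, because $kq<0.407$ for $k\ge2$. As observed in \cite{CD}, given $\cO$ the arcs starting outside $\cO$ are uniform, conditioned on forming no cycle outside $\cO$. That event has probability at least $1-\sum_{j\ge1}0.43^j/j>0.4$.

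Without the conditioning, $|\cS_v\setminus\cO|$ is dominated by the total size of a Galton--Watson tree with offspring law $\Bin(k,s/n)$. This size has an exponential tail, uniformly in $k$. A union bound over the $s$ vertices gives $\Lambda=O_p(\log\sigma)$. The largest spectrum has size between $|\cG|$ and $|\cO|+\Lambda$, so it obeys the same law.

For the simple model, delete the loops and repeated arcs of $\cD$. Then restore every out-degree to $k$ by adding arcs to uniformly chosen admissible endpoints. The result $\cD^*$ is a uniform simple $k$-out digraph. On average at most $k^2$ arcs are added, and each ends outside $\cO$ with probability at most $s/(n-k)$. So $O_p(k^2q)=O_p(1)$ of them end outside $\cO$.

Let $\cO^+$ be the union of $\cO$ and the spectra in $\cD$ of these endpoints. Then $|\cO^+|=|\cO|+o_p(\sigma)$. The set $\cO^+$ is closed in $\cD^*$ and contains all its cycles, while $\cG$ is still strongly connected in $\cD^*$. So all three sizes for $\cD^*$ lie between $|\cG|$ and $|\cO^+|+\Lambda$.
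\end{proof}

\begin{remark}
In \cite{CD} the giant is the largest \emph{closed} \textsc{scc}. The expected number of non-empty closed sets of size at most $n/3$ is at most $\sum_{j\le n/3}(ej/n)^j=o(1)$. So whp $\cG$ is the only closed \textsc{scc}, and every vertex reaches it. The two definitions then agree, in $\cD$ and in $\cD^*$.
\end{remark}

\section{The binomial digraph}\label{sec:bin}

\begin{proof}[Proof of Corollary~\ref{cor:p}]
Let the $D_v$ be i.i.d.\ $\Poi(\mu)$. The multiplicities of the $n^2$ possible arcs are then independent $\Poi(\mu/n)$ variables. Deleting loops and repeated arcs gives $D(n,p)$. This does not change the \textsc{scc}s, and the new core lies between $\cG$ and $\cO$ if $|\cG|\ge2$.

(a) We have $\rho=\nu$, $\eta=\theta$, $V=\mu\theta$ and $B_v\sim\Poi(\tau)$. So \eqref{eq:sigma} gives the stated variance, and $\sigma^2\asymp n\nu q$. The necessary conditions (i) and (ii) together are therefore equivalent to the two conditions in (a). These imply (H), and the claim follows from Theorem~\ref{thm:lin} and Lemma~\ref{lem:lind}.

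(b) Now $\nu\sim\tau\sim2\varepsilon$, $\theta\sim\varepsilon$ and $\tau-\nu\sim2\varepsilon^2$. Put
\[
\xi_1=\ol{\beta_v},\qquad\xi_2=(B_v-1)_+\ol{\alpha_v},\qquad\xi_3=\beta_v\ol{(A_v-\alpha_v)} .
\]
Their variances are asymptotic to $2\varepsilon$, $4\varepsilon^3$ and $4\varepsilon^3$. The first is uncorrelated with the other two, and $\E\xi_2\xi_3=O(\varepsilon^4)$. By \eqref{eq:W}, up to errors of variance $o(\varepsilon)$ and $o(\varepsilon^3)$ respectively,
\[
Y_v=4\xi_1+(\xi_2-\xi_3)/\varepsilon,\qquad Y'_v=6\varepsilon\xi_1+2\xi_2-\xi_3 .
\]
Hence
\[
\Var Y_v\sim(32+4+4)\varepsilon,\qquad\E Y_vY_v'\sim(48+8+4)\varepsilon^2,\qquad\Var Y'_v\sim(72+16+4)\varepsilon^3 .
\]
The fourth moments of the main terms of $Y_v/\sqrt{\varepsilon n}$ and $Y'_v/\sqrt{\varepsilon^3n}$ sum to $O(1/(\varepsilon^3n))=o(1)$. Lyapunov's theorem and Theorem~\ref{thm:lin} give (b) for $\cD$.

If $F$ is a sub-digraph of $F'$ and all out-degrees of $F'$ are positive, then $\exc(F)\le\exc(F')$. Only $O_p(1)$ arcs were deleted from $\cD$. So in $D(n,p)$ both excesses lie between $\exc(\cG)-O_p(1)$ and $\exc(\cO)$, which proves (b) for $D(n,p)$.

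For $D(n,m)$, let $p_\pm$ correspond to $\mu_\pm=m/n\pm\varepsilon^{-1/4}n^{-1/2}$, so that $\mu_\pm-1\sim\varepsilon$. We can couple the digraphs so that whp $D(n,p_-)\subseteq D(n,m)\subseteq D(n,p_+)$. The centerings move by $O(\varepsilon^{3/4}\sqrt n)$ and $O(\varepsilon^{7/4}\sqrt n)$, which is negligible.

The giant of $D(n,p_-)$ lies in an \textsc{scc} of $D(n,m)$. That \textsc{scc} lies in the core of $D(n,m)$, which lies in the core of $D(n,p_+)$. Size and excess increase along this chain, and its two ends have the same limit law. By $(*)$, all the differences are negligible. In particular, that \textsc{scc} is whp the giant of $D(n,m)$.
\end{proof}

\section{Sharpness and extensions}\label{sec:ext}

\emph{The first half of \textup{(H)} cannot be dropped.} Let $h=\lfloor n^{1/3}\rfloor$ vertices, called hubs, have out-degree $\lfloor n/h\rfloor$, and let the others have out-degree one. Then $\rho=1$, $\mu\to2$, $\mu_2\asymp n^{2/3}$ and $\sigma\asymp n^{5/6}$, so (i)--(iii) hold.

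The walk from a non-hub repeats a vertex or meets a hub after $O(\sqrt n)$ steps on average. So it meets a hub with probability $O(h/\sqrt n)$. An \textsc{scc} without a hub is a single vertex or a cycle of non-hubs, and on average $O(\sqrt n)$ vertices lie on such cycles. Hence $\E|\cG|=O(n^{5/6})$, although $\nu\rho n\asymp n$. Even the law of large numbers fails.

\medskip
\emph{The second half cannot be dropped.} In the spirit of an example in \cite{Pe}, let one vertex have out-degree $\lfloor\frac34n\log n\rfloor$ and the others out-degree two. Then $\rho=\eta=1$, $q\asymp n^{-3/4}$ and $\sigma^2\asymp n^{1/4}$, and (i)--(iii) hold. With probability tending to $e^{-2}$, no other vertex points to the large one. The giant then misses the roughly $e^{-2}n$ vertices that receive no arc from a vertex of out-degree two, although $\nu\to1$.

\medskip
\emph{Non-Gaussian limits.} Theorem~\ref{thm:lin} also applies when (iii) fails. Let $d_v=\lfloor(n/v)^{1/\gamma}\rfloor$ with $1<\gamma<2$. Then $\sigma\asymp n^{1/\gamma}$, and $Y_v-\kappa d_v\ol{\alpha_v}$ has bounded variance. Therefore
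\[
\frac{|\cG|-\nu n}{n^{1/\gamma}}\inlaw\kappa\sum_{v\ge1}v^{-1/\gamma}\,\ol{\alpha_v},
\]
where on the right the parameters take their limiting values. For $\gamma=2$, (iii) holds and the limit is normal, with $\sigma^2\asymp n\log n$.

\medskip
We have not found a criterion for sequences that violate (H). The converse in Theorem~\ref{thm:clt} concerns the stated centering and scale, and we do not describe the limit laws inside the critical window. Simple digraphs with general out-degrees, and digraphs with prescribed in-degrees as well, are also not covered.

\section*{Appendix: facts about the constants}
\setcounter{lemma}{0}
\renewcommand{\thelemma}{A\arabic{lemma}}

\begin{lemma}\label{lem:const}
Let $\mu>1$, and let $B=B_v$ for a uniform vertex $v$.
\begin{enumerate}
\item[(a)] With absolute constants, $\theta\asymp\nu\asymp\min(\tau,1)$, $\mu-1\asymp\tau$ and $q\mu^2\lesssim1$.
\item[(b)] We have $\P(B\ge1)=\rho$, $\P(B\ge2)=\eta\rho$, $\E B=\mu\rho$ and $\E B(B-1)=\Gamma\rho$. Moreover $V\ge0$, and \eqref{eq:sigma} holds.
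\item[(c)] We have $\eta\gtrsim\nu$ if $\mu_2=O(\P(D\ge2))$, or if $\E\min(D,K)\ge1+c$ for constants $K,c>0$.
\item[(d)] The function $\psi(t)=\mu(1-e^{-t})-t$ is positive on $(0,\tau)$ and negative on $(\tau,\infty)$. For $\delta\in(0,1/2)$ there is $c_\delta>0$ such that $|\psi(t)|\ge c_\delta\,\omega(t)^2$ whenever $\delta\nu\le t\le2\mu$ and $|t-\tau|\ge\delta\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\nu=1-e^{-\tau}$, $\mu=\tau/\nu$ and $\theta=1-\tau/(e^\tau-1)$. These are positive continuous functions of $\tau$, so it suffices to let $\tau\to0$ and $\tau\to\infty$.

(b) The four identities follow from $\E x^B=g(1-\rho+\rho x)$. So, given $B\ge1$, the variable $B$ has mean $\mu$ and variance $V$.

The conditional mean of $Y_v$ given $B_v$ is $\nu(\ol{\beta_v}/\eta+\kappa\ol{B_v})$, which gives the first term of \eqref{eq:sigma}. The conditional variance is zero if $B_v=0$. If $B_v=b\ge1$, it is
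\[
(1+\kappa b)^2\nu q-2\kappa(1+\kappa b)\tau q+\kappa^2\tau .
\]
Since $1+\kappa\mu=1/\theta$, the average of this over $b$ is $\nu\kappa(1+\kappa qV)$.

(c) By (b), $\eta\ge\rho\,\P(D\ge2)$, and $\nu\lesssim\mu-1=\E(B-1)_+/\rho\le\rho\mu_2/2$. This covers the first case. In the second case $\P(D\ge2)\ge c/K$. Also $\rho$ is at least the survival probability of a Galton--Watson process with offspring $\min(D,K)$, which is bounded away from zero.

(d) The function $\psi$ is strictly concave, with zeros $0$ and $\tau$. If $\mu\le3$, then $\psi''\le-e^{-6}$ on $[0,2\mu]$, so $|\psi(t)|\ge e^{-6}t|t-\tau|/2$. Since $\nu\le\tau\le3\nu$, both $t$ and $|t-\tau|$ are at least $\delta\max(t,\nu)/4$.

If $\mu>3$, then $\nu>0.9$ and $\mu q<0.2$. So $\psi(\delta\nu)$, $\psi(\tau-\delta\nu)$ and $-\psi(\tau+\delta\nu)$ are all at least $\delta\nu/2$, and the claim follows by concavity.
\end{proof}

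\end{document}
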